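\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Sharp conditions for the absence of a boson peak in phonon models with wavenumber-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvaika {\it et al.} (arXiv:2104.13076) found that Debye phonons with the Akhiezer linewidth $Dq^2$ have no boson peak, i.e.\ no maximum in the density of states divided by the squared frequency. Baggioli and Zaccone replied that this damping does produce a peak once the dispersion is curved. Here we prove that the peak is absent for the linewidth $Dq^p$ with any $0\le p\le2$ and any $D$. The Akhiezer exponent is the exact threshold: for $p>2$ a peak is present whenever no mode is overdamped. A Rayleigh term added to the Akhiezer term gives no peak if it is the smaller of the two at the Debye wavenumber, and this bound is also optimal. For quartic and sinusoidal dispersions with non-negative group velocity we further prove that Akhiezer damping can only shrink the range in which the reduced density of states rises. A peak exists precisely below a finite critical damping, which we determine exactly for weak curvature.
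\end{abstract}

\maketitle

In most glasses the vibrational density of states (DOS) $g(\omega)$ grows faster than Debye's $\omega^2$ law at terahertz frequencies. The resulting maximum of the reduced DOS $R(\omega)=g(\omega)/\omega^2$ is the boson peak (BP). It has been traced to fluctuating elastic constants \cite{schirm07}, to quasi-localized modes \cite{soft} and to broadened van Hove singularities \cite{vanhove}. Recent simulations find sizable contributions from both phonon softening and non-phononic modes \cite{lerner26}.

Baggioli and Zaccone (BZ) \cite{bz19} proposed that the Akhiezer damping \cite{akhiezer39} of acoustic waves is enough to produce a BP. Shvaika {\it et al.} \cite{shvaika21} located an error in their wavenumber sum. They evaluated the correct integral, and their plots for six values of the damping show no maximum. In their Reply \cite{reply21}, BZ added a quartic term to the dispersion, as in Ref.~\cite{bz20}. They obtained peaks for selected parameters and again ascribed them to the damping. A related model with damping and softening was later used to map out a phase diagram of non-Debye anomalies \cite{ding25}.

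These studies rest on evaluating the DOS for chosen parameters. They leave open which damping laws can produce a BP, and whether the damping causes the peak of the Reply. We answer these questions below by inequalities that hold at all frequencies and damping strengths. Their common source is a single-crossing property: at fixed frequency, the slope of $R$ changes sign at most once as the damping grows.

We consider one acoustic branch in three dimensions with the Green's function $[\omega^2-\Omega^2(q)+i\omega\Gamma(q)]^{-1}$. We set the sound velocity and the Debye wavenumber to 1 and write $w=\omega^2$. The definition of the DOS used in Ref.~\cite{shvaika21} then gives
\be\label{R}
R(\omega)=\frac6\pi\int_0^1\frac{q^2\,\Gamma\,dq}{(\Omega^2-w)^2+w\Gamma^2}\,.
\ee
This function is positive and analytic for $\omega>0$, and it vanishes at infinity. So a BP, meaning a local maximum at some $\omega>0$, exists if and only if $R'(\omega)>0$ somewhere. We have
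\be\label{j}
-\frac{\partial R}{\partial w}=\frac6\pi\int_0^1 j\,dq,\quad
j=\frac{q^2\Gamma\,(\Gamma^2-2\Omega^2+2w)}{[(\Omega^2-w)^2+w\Gamma^2]^2}.
\ee
For increasing $\Omega(q)$ it follows that $R'<0$ when $\omega\ge\Omega(1)$. We shall prove three statements, in each of which $D>0$.

{\bf (I)} {\it Let $\Omega=q$ and $\Gamma=Dq^p$. If $0\le p\le2$, then $R'<0$ for all $\omega$ and $D$. A BP higher than $R(0^+)$ exists for all $D$ if $2<p\le3$, and for $D^2<6+8/(p-3)$ if $p>3$.}

For $p>2$ no mode is overdamped ($\Gamma\le2\Omega$) exactly when $D\le2$, and this range is always covered.

{\bf (II)} {\it Let $\Omega=q$ and $\Gamma=D(\sum_ic_iq^{p_i}+bq^4)$, with finitely many $c_i>0$ and $1\le p_i\le2$. If}
\be\label{cond}
0\le b\le\sum_i\frac{c_i}{3-p_i}\,,
\ee
{\it then $R'<0$ for all $\omega$ and $D$. For $\Gamma=D(q^2+bq^4)$ the bound $b\le1$ is optimal: every $b>1$ gives a BP at small $D$.}

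The last case combines Akhiezer and Rayleigh attenuation, both of which are observed in glasses \cite{baldi}.

{\bf (III)} {\it Let $\Gamma=Dq^2$ and}
\be\label{disp}
\Omega^2=q^2-Aq^4\ \ (0<A\le\tfrac12)\quad\text{or}\quad
\Omega=\tfrac2\pi\sin\tfrac{\pi q}2 .
\ee
{\it If $R'(\omega)\ge0$ for some $D$, then $R'(\omega)>0$ for all smaller $D$. There is a finite $D_c>0$ such that a BP exists if and only if $D<D_c$. The frequency of the highest-lying maximum decreases strictly with $D$. Moreover $D_c\ge D_0$, where $D_0$ is the positive zero of the cubic (\ref{R2}) below. For the quartic dispersion and all sufficiently small $A$,}
\be\label{Dc}
D_c=D_0=\frac{5\pi}{8}A+O(A^2).
\ee

The no-peak statements carry over to the total DOS of longitudinal and transverse branches, since a sum of decreasing functions is decreasing.

We begin with the single-crossing property. Let $\Gamma=D\gamma(q)$, with $\Omega$ and $\gamma$ smooth and positive on $(0,1]$, $\Omega(0)=0$, and $\Omega'>0$ on $(0,1)$. Define
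\[
u=\frac{\Omega^2}{\gamma},\qquad M(q)=\int_q^1\frac{s^2\,ds}{\gamma(s)},
\]
and assume the following.
\begin{itemize}
\item[(a)] The harmonic reduced DOS $R_0=3q^2/(\Omega^2\Omega')$ is nondecreasing along the branch.
\item[(b)] $\gamma=\sum_i a_i\Omega^{\nu_i}$ with $a_i\ge0$ and $\nu_i\ge1$, the sum being finite or a convergent power series.
\item[(c)] $u'/u\ge M'/(2M)$ for $0<q<1$.
\end{itemize}
For $0<\omega<\Omega(1)$ put
\[
t(q,\omega)=\frac{\Omega^2-w}{\omega\gamma},\qquad \tau_0(\omega)=\max_q t(q,\omega)>0 .
\]
We claim that
\be\label{Psi}
\Psi(D)=\frac{(D^2+\tau_0^2)^2}{D}\,R'(\omega)
\ee
is a {\it strictly decreasing} function of $D$.

To see this, we insert the identity $(D^2+t^2)^{-1}=\int_{|t|}^\infty2\tau\,(D^2+\tau^2)^{-2}d\tau$ into Eq.~(\ref{R}). The result is
\be\label{box}
R=\frac{4D}{\pi}\int_0^\infty\!\frac{N(\tau,\omega)\,\tau\,d\tau}{(D^2+\tau^2)^2},\quad
N=\frac3w\int_{|t|<\tau}\!\frac{q^2dq}{\gamma}.
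\ee
The function $N$ does not depend on $D$. We show that it is nondecreasing in $\omega$ as long as $\tau<\tau_0(\omega)$, and that $wN$ is nonincreasing once $\tau>\tau_0(\omega)$. Note that $t$, and with it $\tau_0$, decreases with $\omega$.

We use $k=\Omega$ as the variable along the branch and denote $k\,d/dk$ by a dot. Put
\[
x=\frac k\omega,\quad y=x^2,\quad h=\frac\gamma k,\quad \beta=\frac{\dot h}h .
\]
By (b), $\beta\ge0$ and $\dot\beta\ge0$, the latter because $\ln h$ is convex in $\ln k$. The equation $t=\tau$ reads
\be\label{level}
x-1/x=\tau h(k).
\ee
For $\tau\le0$ it has exactly one root $k(\tau)$. For $\tau>0$ the inequality $t\ge\tau$ is equivalent to
\[
wk^{-2}+\tau\omega\sum_ia_ik^{\nu_i-2}\le1,
\]
whose left side is strictly convex in $\ln k$. For $0<\tau<\tau_0$ its solutions therefore form an interval. The interval begins at a simple root $k(\tau)$ and ends at a wavenumber $q_2$, which is either a second simple root or the cutoff 1.

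Implicit differentiation of Eq.~(\ref{level}) at $k(\tau)$ gives
\be\label{impl}
\frac{\partial\ln k}{\partial\tau}=\frac{hx}{P},\qquad
\frac{\partial\ln k}{\partial\ln\omega}=\frac{y+1}{P},
\ee
with $P=y+1-\beta(y-1)$. Here $P>0$, because $t$ crosses the level $\tau$ upwards at $k(\tau)$.

For $\tau>\tau_0$ the integration domain in $N$ is $k>k(-\tau)$. It shrinks as $\omega$ grows, so $wN$ is nonincreasing. For $\tau<\tau_0$ we use $3q^2dq=R_0k^2dk$ and obtain
\be\label{split}
N=\int_{-\tau}^{\tau}n(\tau',\omega)\,d\tau'+\frac{3M(q_2)}{w},\qquad n=\frac{R_0x^3}{P},
\ee
where $n$ is evaluated at $k(\tau')$. We treat the two terms in turn.

Equations (\ref{level}) and (\ref{impl}) give $\partial\ln x/\partial\ln\omega=\tau\dot hx/P$, and hence
\begin{align}
\omega\frac{\partial n}{\partial\omega}&=\dot R_0\frac{x^3(y+1)}{P^2}
+\tau R_0\big(\dot h\,F_1+h\dot\beta\,F_2\big),\label{dn}\\
F_1&=\frac{y^2(P+2+2\beta)}{P^3},\qquad F_2=\frac{y^2(y+1)}{P^3}.\nonumber
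\end{align}
At fixed $\beta$, $P$ is linear in $y$ and equals 2 at $y=1$. It is thus positive between 1 and the actual value of $y$. On this interval $F_1$ and $F_2$ increase with $y$, since
\begin{align*}
\frac{\partial\ln F_1}{\partial\ln y}&=\frac{3(1+\beta)}{P}-\frac{3(1+\beta)}{P+2+2\beta}>0,\\
\frac{\partial\ln F_2}{\partial\ln y}&=\frac{3(1+\beta)}{P}-\frac1{y+1}>0 .
\end{align*}
At $y=1$ the combination $\dot hF_1+h\dot\beta F_2$ equals
\[
E(k)=\tfrac14(\ddot h+2\dot h)=\tfrac14\sum_ia_i(\nu_i^2-1)k^{\nu_i-1}.
\]
Now $y-1$ has the sign of $\tau$, and $\dot R_0\ge0$. For either sign of $\tau$ we therefore have $\omega\,\partial_\omega n\ge\tau R_0E$. The product $R_0E$ is nondecreasing in $k$, and $k(\tau)>k(-\tau)$ for $\tau>0$. It follows that $\partial_\omega[n(\tau,\omega)+n(-\tau,\omega)]\ge0$. So the first term of Eq.~(\ref{split}) is nondecreasing in $\omega$.

The second term vanishes while $q_2=1$. Once $q_2<1$, this root moves to smaller $q$ as $\omega$ grows. Differentiating $w+\tau\omega\gamma=\Omega^2$ along it, and using $\gamma'\ge0$, $M'<0$ and (c), we find
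\[
\frac{d\ln\omega}{dq_2}=\frac{\Omega^2u'/u+w\gamma'/\gamma}{\Omega^2+w}\ge\frac{M'}{2M}.
\]
Hence $w/M(q_2)$ is nondecreasing in $q_2$, and $M(q_2)/w$ is nondecreasing in $\omega$. This proves both assertions about $N$.

The remaining step is the familiar argument that a totally positive kernel cannot add sign changes \cite{karlin68}. Fix $\omega$ and $D_1<D_2$. The function
\[
\kappa(\tau)=\tau\bigg[\Big(\frac{D_1^2+\tau_0^2}{D_1^2+\tau^2}\Big)^2-\Big(\frac{D_2^2+\tau_0^2}{D_2^2+\tau^2}\Big)^2\bigg]
\]
has the sign of $\tau_0-\tau$. By Eq.~(\ref{box}), $\Psi(D_1)-\Psi(D_2)$ is the limit for $\epsilon\downarrow0$ of
\[
\frac{4}{\pi\epsilon}\int_0^\infty\kappa(\tau)\,[N(\tau,\omega+\epsilon)-N(\tau,\omega)]\,d\tau .
\]
For $\tau<\tau_0(\omega+\epsilon)$ the integrand is non-negative. The interval from $\tau_0(\omega+\epsilon)$ to $\tau_0(\omega)$ has length $O(\epsilon)$. On it $\kappa=O(\epsilon)$ and $N$ is bounded, so it does not contribute to the limit. For $\tau>\tau_0(\omega)$ we have $N(\tau,\omega+\epsilon)\le N(\tau,\omega)\,\omega^2/(\omega+\epsilon)^2$. Altogether
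\[
\Psi(D_1)-\Psi(D_2)\ge\frac{8}{\pi\omega}\int_{\tau_0}^\infty|\kappa|\,N\,d\tau>0,
\]
as claimed.

We next check that the models of (II) and (III) satisfy (a)--(c). Condition (c) is automatic where $u'\ge0$. At a point where $u'<0$ it suffices that
\be\label{suff}
q^2/\gamma\ \text{is nonincreasing on }[q,1],\qquad -u'/u\le2q,
\ee
because then $-M'/M\ge1/(1-q)\ge4q$.

In (II), conditions (a) and (b) are evident. The function $1/u=\sum_ic_iq^{p_i-2}+bq^2$ is convex in $\ln q$, so once it increases it keeps increasing. Its derivative is at most $2bq$. By Eq.~(\ref{cond}) its value is at least $\sum_ic_i\ge b$. Thus (\ref{suff}) holds.

In (III), $\gamma=q^2$ equals $(1-\sqrt{1-4A\Omega^2})/(2A)$ or $(4/\pi^2)\arcsin^2(\pi\Omega/2)$. Both are power series in $\Omega^2$ with positive coefficients. This gives (b), and also (a), since $R_0=3(q/\Omega)\,d(q^2)/d(\Omega^2)$. Finally, $-u'/u$ equals
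\[
\frac{2Aq}{1-Aq^2}\quad\text{or}\quad
\frac2q-\pi\cot\frac{\pi q}2=\sum_{m\ge1}\frac{4q}{4m^2-q^2},
\]
and neither expression exceeds $2q$.

For linear dispersion the sign of $R'$ can now be bounded from the weak-damping limit. For $\omega<1$ and small $D$,
\be\label{cont}
R=-\frac{6}{\pi\omega}\im\int_C\frac{q^2\,dq}{q^2-w+i\omega D\gamma},
\ee
where $C$ runs from 0 to 1 and passes above $q=\omega$. This expression is analytic in $\omega$ and $D$ near $D=0$. It equals $3+6DI(w)/\pi+O(D^2)$, with
\[
I(w)=\re\int_C\frac{q^2\gamma\,dq}{(q^2-w)^2}.
\]
So $\Psi(0^+)$ has the sign of $dI/dw$. If $dI/dw\le0$, then $R'(\omega)<0$ {\it for every} $D$.

Let $I_p$ denote $I$ for $\gamma=q^p$. For $1<p<3$ we subtract $q^{p-2}$ from the integrand and write $\int_0^1=\int_0^\infty-\int_1^\infty$. We rotate the first integral onto the imaginary axis and expand the second in $w$. This gives
\begin{align}
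I_p&=\frac1{p-1}+\alpha_p\,\omega^{p-1}-\sum_{m\ge1}\frac{(m+1)w^m}{2m+1-p},\label{Ip}\\
\alpha_p&=-\sin\frac{\pi p}2\int_0^\infty r^{p+2}\Big[\frac1{r^4}-\frac1{(1+r^2)^2}\Big]dr .\nonumber
\end{align}
The coefficient $\alpha_p$ changes from negative to positive at $p=2$, which is the origin of the threshold. For $1<p\le2$ we conclude that $dI_p/dw\le-2/(3-p)$. The bound extends to $p=1$, because the contour integral is continuous in $p$. For $p=4$ we subtract $q^2+2w$ instead. The rotated integral is then purely imaginary, and
\[
I_4=\frac13+2w-\sum_{m\ge2}\frac{(m+1)w^m}{2m-3},\qquad \frac{dI_4}{dw}\le2 .
\]
As $I$ is linear in $\gamma$, Eq.~(\ref{cond}) implies $dI/dw\le0$. This proves the first part of (II), and (I) for $1\le p\le2$. In particular it establishes the monotonicity reported in Ref.~\cite{shvaika21} for all $D$.

For $0\le p<1$ we argue directly from Eq.~(\ref{j}). The sign of $j$ is that of $D^2q^{2p-2}+2wq^{-2}-2$, which changes once on $(0,\infty)$, from plus to minus. It is therefore enough to show that $R$ decreases when the cutoff is removed. Without the cutoff, $R$ depends only on $\lambda=D\omega^{p-1}$, and
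\[
\frac{dR}{d\lambda}=\frac6\pi\re\int_0^\infty\frac{x^{p+2}\,dx}{(x^2-1+i\lambda x^p)^2}.
\]
There is no pole in the first quadrant, where $\im(x^{2-p}-x^{-p})\ge0$. Setting $x=ir$ and $\theta=\pi(1-p)/2$, we turn the integral into
\[
\int_0^\infty\frac{e^{-i\theta}r^{p+2}\,dr}{(1+r^2+\lambda e^{-i\theta}r^p)^2}.
\]
The phase of this integrand lies in $(-\theta,\theta)$, and $\theta\le\pi/2$. So $R$ increases with $\lambda$ and decreases with $\omega$.

For $p>2$ we let $\omega\to0$ at fixed $D$. We take $C$ in Eq.~(\ref{cont}) along the ray $\arg q=1/p$ and then along the unit circle. No pole is crossed for any $D$, since the phase of $q^2(1+i\omega Dq^{p-2})$ lies in $(0,2\pi)$ throughout this sector. On $C$ we have $|q^2-w|\ge\text{const}\,(|q|^2+w)$, so we may expand in powers of $\omega\Gamma/(q^2-w)$.

The second-order term is half a residue at $q=\omega$ and is $O(\omega^{2p-2})$. The third-order term, divided by $w$, tends to $-6D^3/[\pi(3p-5)]$ by dominated convergence. The remainder is $O(\omega^3)$. Therefore
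\be\label{low}
R=3+\frac{6D}\pi\Big[I_p(w)-\frac{D^2w}{3p-5}\Big]+o(w).
\ee
For $2<p<3$ the positive term $\alpha_p\omega^{p-1}$ of Eq.~(\ref{Ip}) dominates the frequency dependence. For $p\ge3$ we use
\[
I_p-\frac1{p-1}=w\re\int_C\frac{q^{p-2}(2q^2-w)}{(q^2-w)^2}\,dq .
\]
The right side is $w\ln(1/w)+O(w)$ for $p=3$, and $2w/(p-3)+o(w)$ for $p>3$. In all cases listed in (I), $R$ thus rises above $R(0^+)$. This completes the proof of (I).

For the remaining statements we need the low-frequency form of $R$ when $\Omega^2=q^2-Aq^4+\dots$ and $\gamma=q^2+\dots$ are even analytic functions. We write Eq.~(\ref{R}) as half the integral over $[-1,1]$ and lift the path above the origin by a fixed semicircle. For small $w$ two poles are crossed, and
\be\label{res}
R=\re\rho(w,i\omega D)+\frac3\pi\int_{C'}\frac{q^2\,\Gamma\,dq}{(\Omega^2-w)^2+w\Gamma^2}.
\ee
Here $C'$ is the lifted path, $\rho(w,\sigma)=(2/\omega)\,\partial_wq_*^3$, and $q_*\approx\omega$ is the small root of $\Omega^2-\sigma\gamma=w$. The function $\rho$ is analytic in $w$ and $\sigma$, with
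\[
\rho=3(1-\sigma)^{-3/2}+\tfrac{15}2Aw+O(w^2,w\sigma).
\]
The term $15Aw/2$ is the known harmonic softening correction \cite{lerner26}. Only powers of $\sigma^2=-wD^2$ survive in the real part. Hence $R$ is analytic at $w=0$, jointly in $w$ and the parameters, and $R=R(0)+R_2w+O(w^2)$ with
\be\label{R2}
R_2=\frac{15}2A+\frac{12}\pi K_1D-\frac{45}8D^2-\frac6\pi K_2D^3 .
\ee
The constants are
\[
K_1=\int_0^1\Big(\frac{q^2\gamma}{\Omega^6}-\frac1{q^2}\Big)dq-1,\quad
K_2=\int_0^1\frac{q^2\gamma^3}{\Omega^8}\,dq .
\]
For $\Omega=q$ and $\gamma=q^2+bq^4$ we have $A=0$ and $K_1=b-1$. So $R_2>0$ for $b>1$ and small $D$, which completes (II).

We turn to (III), where $A=\pi^2/12$ for the sine. The first assertion follows at once from the monotonicity of $\Psi$. Let $D_c$ be the supremum of those $D$ for which $R'>0$ somewhere. The set of these $D$ is open and, by the first assertion, contains all smaller $D$. Hence it is $(0,D_c)$. Applying the first assertion at the highest-lying maximum shows that this maximum moves up when $D$ is lowered. By Descartes' rule of signs the cubic (\ref{R2}) has exactly one positive zero $D_0$. Since $R_2>0$ below it, $D_c\ge D_0$.

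To see that $D_c$ is finite, let $Q=\sqrt2/D<1$. As $\Omega\le q$, we have $j>0$ for $q>Q$, so it suffices to show that $\int_0^Qj\,dq>0$. Rescaling $q$ and $\omega$ by $Q$ turns this into the inequality $\partial_wR<0$ for the dispersion $\Omega(Qq)/Q$ and the fixed damping $\sqrt2\,q^2$. For rescaled $w\ge1$ the inequality follows from Eq.~(\ref{j}). For $0\le w\le1$, $\partial_wR$ is jointly continuous in $w$ and $Q$, by Eq.~(\ref{res}) near $w=0$. At $Q=0$ the dispersion is linear, and $\partial_wR<0$ on all of $[0,1]$ by (I) and Eq.~(\ref{R2}). The same is then true for small $Q$, i.e.\ for large $D$.

It remains to prove Eq.~(\ref{Dc}). For $A\to0$ we have $K_1=-1+O(A)$, which gives the expansion of $D_0$. We set $D=D_0$ and show that $R'<0$ everywhere when $A$ is small. Fix $0<\eta<1/4$.

First let $0\le w\le1-\eta$. For small $A$, Eq.~(\ref{res}) holds on this whole range with $C'$ the unit semicircle. It has the form $R=R_0+DS$, where $R_0$ is an analytic function of $Aw$. The function $S$ is analytic in $(w,A,D)$ and equals $6I_2/\pi$ at $A=D=0$. Equation (\ref{Ip}) gives $d^2I_2/dw^2\le-2$, so
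\[
\partial_w^2R\le O(A^2)-D\,[12/\pi+O(A)]<0 .
\]
Since $\partial_wR=R_2=0$ at $w=0$, $R$ decreases on this range.

Now let $1-\eta\le w<\Omega^2(1)$. Equation (\ref{res}) with the cutoff 2 in place of 1 is analytic for $w\le1$ and is constant at $A=D=0$. Therefore $\int_0^2j\,dq=O(D)$. On $1<q<2$ the quantity $\xi=\Omega^2-w$ starts in $(0,\eta]$ and has slope between 1 and 4. There $j>0$ only for $\xi<\Gamma^2/2$. This is an interval of length $O(D^2)$ on which $j=O(1/D)$. On the other hand, $\eta\le\xi\le2\eta$ on an interval of length at least $\eta/4$, where $-j\ge D/(25\eta^3)$ provided that $4D\le\eta$. Hence
\[
\int_0^1j\,dq=\int_0^2j\,dq-\int_1^2j\,dq\ge D\Big(\frac1{100\eta^2}-c\Big),
\]
with $c$ independent of $\eta$ and $A$. Choosing first $\eta$ and then $A$ small makes this positive. There is thus no BP at $D_0$, and (III) is proved.

We can now say where the peaks of the Reply \cite{reply21} come from. In its notation our $A$ is $a_4q_D^2/v^2$. The two branches of its Fig.~2 have $A\approx0.42$ and $0.32$, so (III) applies to each. Their undamped reduced DOS rises all the way to the band edge. The damping rounds off this harmonic maximum and moves it down, possibly far below the edge. But it only shrinks the range in which $R$ rises, and it finally removes the peak.

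Figure~1 of the Reply has $A\approx0.99$, which is outside the range of (III). There the branch bends back after its maximum and ends at $\Omega(q_D)\approx0.28$ in the units of that figure. At this frequency the {\it undamped} reduced DOS already jumps from about 3 to about 36 in our normalization, and then falls. The peak reported near $\omega\approx0.2$ lies close to this harmonic peak of a nearly soft mode at the cutoff.

Our proofs do not establish $D_c=D_0$ beyond small $A$, nor that the peak is unique. They also leave open the case $p>3$ with $D^2\ge6+8/(p-3)$, in which the short waves are overdamped.

In summary, the Akhiezer law is the steepest power-law damping that leaves the Debye model without a boson peak. The absence of the peak persists for mixtures of exponents between 1 and 2, and for an added Rayleigh term up to the strength of the Akhiezer term at the cutoff. For the curved dispersions (\ref{disp}) the peak comes from the curvature, and sufficiently strong Akhiezer damping destroys it.

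\end{document}
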